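# A short proof of the volume and heat kernel fluctuations for the three-dimensional uniform spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiraishi and Watanabe proved that the volume of intrinsic balls and the quenched heat kernel of the uniform spanning tree on $\mathbb Z^3$ fluctuate by powers of an iterated logarithm. We give a short proof, with explicit exponents. One construction produces both the large and the small volumes. The only estimates on loop-erased random walk that we use are its unconditional length and hitting estimates.

## 1. Introduction

Let $\mathcal U$ be the uniform spanning tree (UST) on $\mathbb Z^3$, and let $V(r)$ be the number of vertices within tree distance $r$ of the origin. Let $p_n(x,y)=P_x(X_n=y)/\deg_{\mathcal U}(y)$ be the heat kernel of simple random walk $X$ on $\mathcal U$. Let $\beta\in(1,5/3]$ be the growth exponent of three-dimensional loop-erased random walk (LERW) [L2, Sh].

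**Theorem 1.** There are deterministic $c,C\in(0,\infty)$ such that, almost surely,

$$\limsup_{r\to\infty}\ (\log\log r)^{-\frac{\beta-1}{\beta}}\,r^{-\frac3\beta}\,V(r)\ge c,\tag{1}$$

$$\liminf_{r\to\infty}\ (\log\log r)^{\frac{3-\beta}{\beta}}\,r^{-\frac3\beta}\,V(r)\le C,\tag{2}$$

$$\liminf_{n\to\infty}\ (\log\log n)^{\frac{\beta-1}{3+\beta}}\,n^{\frac3{3+\beta}}\,p_{2n}(0,0)\le C,\tag{3}$$

$$\limsup_{n\to\infty}\ (\log\log n)^{-\frac{3-\beta}{3+\beta}}\,n^{\frac3{3+\beta}}\,p_{2n}(0,0)\ge c.\tag{4}$$

The main theorem of Shiraishi and Watanabe [SW, Theorem 1.2] states that, for some $a_1,a_2>0$, almost surely

$$\liminf_{n}\,(\log\log n)^{a_1}n^{\frac3{3+\beta}}p_{2n}(0,0)=0,\qquad \limsup_{n}\,(\log\log n)^{-a_2}n^{\frac3{3+\beta}}p_{2n}(0,0)=\infty .$$

By (3) and (4), this holds for every $a_1<\frac{\beta-1}{3+\beta}$ and every $a_2<\frac{3-\beta}{3+\beta}$. Their volume theorem [SW, Theorem 1.3] follows from (1) and (2) in the same way.

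The later sections of [SW] also display (1)–(3) with the values $\infty,0,0$ at the endpoint exponents. Those statements are not part of their two main theorems, and we do not claim them.

### Previous work

Such fluctuations were found for critical Galton–Watson trees in [BK, CK], and for the planar UST by Barlow, Croydon and Kumagai [BCK]. In three dimensions, [ACHS] shows that the fluctuations are at most a power of $\log\log$. The only previous proof I know that they occur is that of [SW].

That proof builds a comb and a spiral by two separate constructions, using cut points and length estimates for walks conditioned to stay in tubes. It runs multiscale net arguments repeatedly under this conditioning, and then decouples different scales. For the upper heat kernel fluctuation, it constructs a third rare event that controls a resistance and two volumes at once. The recent general criterion of Fan, Huang and Kumagai [FHK] also asks for these three bounds.

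### What is new

We keep the idea, from [BCK] and [SW], of forcing a tree that is either unusually efficient or unusually winding. Four observations shorten the rest.

1. **Short branches can be linked.** We copy an arbitrary finite tree into $\mathcal U$, using one branch of Wilson's algorithm per edge. Each edge costs a constant factor in probability, and no cut points are needed.
2. **Monotonicity bounds conditional lengths.** The unexplored part of the tree is stochastically dominated by $\mathcal U$. An unconditional length bound therefore holds after any exploration, however unlikely.
3. **Scales can be explored from the outside in.** One typical event clears the space for the construction, lets us try again at the next scale, and bounds the volume from above.
4. **The resolvent needs only one test function.** This gives (4) with no further rare event.

The net argument is used once, without any rare conditioning.

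## 2. Notation and cited results

Let $B(x,r)=\{y\in\mathbb Z^3:|y-x|\le r\}$ for $x\in\mathbb R^3$. For a path $\eta$, let $|\eta|$ be its number of steps, and let $\eta^r$ be $\eta$ stopped on first leaving $B(\eta(0),r)$. Constants $c,C$ may change from line to line.

In Sections 2–6, a *walk* is a simple random walk on $\mathbb Z^3$. Its loop-erasure $\mathrm{LE}(S)$ is a subsequence of $S$. An initial segment of $\mathrm{LE}(S[0,t])$ is never erased if $S$ avoids it after time $t$. We use the following standard estimates for large $r$ (see [L1, Proposition 1.5.10]); the first holds for all $r\ge1$.

- A walk from $x$ hits $B(0,r)$ with probability at most $Cr/|x|$.
- If $|x|\ge3r/2$, it avoids $B(0,r)$ forever with probability at least $c$.
- If $|w-w'|\le r$, a walk from any point of $B(w,r)$ hits $B(w',r/2)$ before leaving $B(w,4r)$ with probability at least $c$.

The tree $\mathcal U$ has one end [P]. The *future* $\gamma_x$ is the infinite self-avoiding path in $\mathcal U$ starting at $x$. For $A\subset\mathbb Z^3$, put $T(A)=\bigcup_{x\in A}\gamma_x$. This subtree determines $T(A')$ for every $A'\subset A$.

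We use three classical facts about $\mathcal U$; see [BLPS] and [LP, Chapters 4 and 10].

**(F1) Wilson's algorithm** [W]. The path $\gamma_x$ is distributed as the loop-erasure of a walk from $x$. Given $T(A)$, the path from $y$ to $T(A)$ is distributed as the loop-erasure of a walk from $y$ stopped on hitting $T(A)$. If $A$ is cofinite, then given $T(A)$, the remaining edges form a UST of the finite graph obtained by contracting $T(A)$. (The case of infinite $A$ follows by exhausting $A$ by finite sets.)

**(F2) Domination** [FM]. If $T$ is connected and cofinite, the UST of $\mathbb Z^3$ with $T$ contracted is stochastically dominated, as a set of edges, by $\mathcal U$. This is the usual monotonicity of wired spanning trees.

**(F3) Ergodicity.** The law of $\mathcal U$ is invariant and ergodic under translations.

We also use two LERW estimates, both of which are inputs to [SW] as well.

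**(F4) Length.** For every $p\ge1$ there is $C_p$ such that, for all $r,\lambda\ge1$,

$$\mathbb P\big(\lambda^{-1}r^\beta\le|\gamma_x^{\,r}|\le\lambda r^\beta\big)\ge1-C_p\lambda^{-p}.$$

This is a weak form of the exponential and stretched exponential tail bounds of [Sh, Theorem 1.4 and §8], with the normalization $r^\beta$ from [LS, Corollary 1.3]. See also [ACHS, §3 and Proposition 6.1].

Call a set *$(x,a,b)$-hittable* if, from every point of $B(x,a)$, a walk hits it before leaving $B(x,b)$ with probability at least $9/10$. This depends only on the part of the set in $B(x,b)$.

**(F5) Hitting.** For every $p\ge1$ there is $C_p$ such that, for $1\le a\le b$,

$$\mathbb P\big(\gamma_x\text{ is }(x,a,b)\text{-hittable}\big)\ge1-C_p(a/b)^p.$$

This is Kozma's lemma [K, Lemma 4.6], as stated in [SS, Lemma 3.2]. That lemma gives an $\alpha=\alpha(p)>0$ such that, except with probability $C_p(a/b)^p$, a walk from $x$ leaves $B(x,b)$ before hitting $\gamma_x\setminus B(x,2a)$ with probability at most $(2a/b)^\alpha$. (It is stated for all $\mathrm{LE}(S[0,t])$ that leave $B(x,b)$, simultaneously; let $t\to\infty$.) Harnack's inequality extends the bound, up to a constant, to all starting points in $B(x,a)$. This gives (F5) when $b/a$ is large, and otherwise (F5) is trivial.

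## 3. Two typical events

The following lemma is proved by the net argument of Schramm [Sc]. Versions of this argument appear in [BM, ACHS, SW, LLS].

**Lemma 2.** For every $\varepsilon>0$ there is $M$ such that, for all $R\ge1$, each of the following events has probability at least $1-\varepsilon$.

(a) No vertex outside $B(0,MR)$ has a future that meets $B(0,R)$.

(b) Every self-avoiding path of $\mathcal U$ contained in $B(0,R)$ has at most $MR^\beta$ steps.

*Proof.* Let $3\le j<J$ and $L=8^J$. For $j\le k\le J$, put

$$Z_k=\big(8^{-k}L\,\mathbb Z^3\setminus\{0\}\big)\cap B\big(0,(2+2^{2-k})L\big),\qquad T_k=T(Z_k).$$

Then $|Z_k|\le C2^{9k}$. Fix $k<J$. By (F5), and by (F4) with $\lambda=2^{k(\beta-1)}$, the following hold except with probability $C2^{-k}$:

- $\gamma_x$ is $(x,\,2\cdot8^{-k}L,\,4^{-k}L)$-hittable for every $x\in Z_k$;
- $\gamma_y$ leaves $B(y,2^{-k}L)$ within $2^{-k}L^\beta$ steps for every $y\in Z_{k+1}$.

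Condition on a value of $T_k$ with the first property, and let $y\in Z_{k+1}$. Every $z\in B(y,2^{-k}L)$ is within $2\cdot8^{-k}L$ of $Z_k$. So a walk from $z$ hits $T_k$ before leaving $B(z,2\cdot4^{-k}L)$ with probability at least $9/10$. By the strong Markov property, a walk from $y$ leaves $B(y,2^{-k}L)$ before hitting $T_k$ with probability at most $10^{-\lfloor2^k/3\rfloor}$.

Apply (F1), and sum over $y$ and $k$. Except with probability $C2^{-j}$, for all $j\le k<J$ and $y\in Z_{k+1}$, the path from $y$ to $T_k$ has diameter at most $2^{1-k}L$ and at most $2^{-k}L^\beta$ steps. Every vertex of $T_{k+1}\setminus T_k$ lies on one of these paths, and $Z_J\supset B(0,2L)\setminus\{0\}$. Summing the geometric series gives:

> $(*)$ The future of every nonzero $z\in B(0,2L)$ reaches $T_j$ within $L^\beta$ steps, without leaving $B(z,L/2)$.

Fix $j$ so that $(*)$ has probability at least $1-\varepsilon/2$ for all $J>j$.

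(a) Take $L\in(MR/8,MR]$, with $M$ large. A future from outside $B(0,L)$ can reach $B(0,R)$ only after passing a vertex $z$ with $L<|z|\le2L$. On $(*)$, this forces $T_j$ to meet $B(0,R)$. The probability of that is at most $\sum_{x\in Z_j}CR/|x|\le C_j/M$, which is below $\varepsilon/2$ for large $M$.

(b) Take $L\in[8^{j+1}R,8^{j+2}R)$, and let $x\in Z_j$ and $\lambda\ge6$. Except with probability $C/\lambda$, the path $\gamma_x$ leaves $B(x,\lambda L)$ within $\lambda(\lambda L)^\beta$ steps and does not visit $B(0,L)$ afterwards. Choose $\lambda=\lambda(j,\varepsilon)$ so that this holds for all $x\in Z_j$ with probability at least $1-\varepsilon/2$. If $(*)$ also holds, every segment of a future that lies in $B(0,L)$ has at most $1+L^\beta+\lambda(\lambda L)^\beta$ steps. Every finite self-avoiding path of $\mathcal U$ is a union of two segments of futures. ∎

## 4. One link

Let $K\ge64$ and $\ell$ be integers, and put

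$$s=K\ell,\qquad m=K^2\ell .$$

Consider a translate of the lattice $m\mathbb Z^3$ by an integer vector. The *room* of a vertex $x$ of this lattice is $B(x,s)$. For a point $w$ on an edge $[x,x']$, let $\delta(w)=\min(|w-x|,|w-x'|)$. The *corridor* of the edge is

$$D(x,x')=B(x,s)\ \cup\ B(x',s)\ \cup\bigcup_{w\in[x,x']}B\big(w,\delta(w)/5\big).$$

If $w,w'$ lie on different edges, then $|w-w'|\ge\max(\delta(w),\delta(w'))$. Hence two corridors meet only in the room of a common endpoint. A corridor meets no rooms other than its own two.

Call a path from $x$ *good* if

- it is $(x,\ell,s)$-hittable, and
- after first leaving $B(x,2s)$, it takes at least $\ell^\beta$ more steps and never returns to $B(x,s)$.

**Lemma 3.** There are $K$ and $q\in(0,1/5]$ such that the following holds for all large $\ell$. Let $[x,x']$ be an edge, and let $H\subset B(x',s)$ be $(x',\ell,s)$-hittable. Let $S$ be a walk from $x$, and let $\tau$ be its hitting time of $H$. With probability at least $q$,

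$$\tau<\infty,\qquad S[0,\tau]\subset D(x,x'),\qquad \mathrm{LE}(S[0,\tau])\text{ is good}.$$

*Proof.* Following the corridor costs a fixed power of $K$, while the errors in (F4) and (F5) are smaller than every power.

Let $E$ be the event that

1. $\tau<\infty$ and $S[0,\tau]\subset D(x,x')$;
2. $S[0,\tau]$ does not return to $B(x,s)$ after leaving $B(x,2s)$;
3. $S[\tau,\infty)$ avoids $B(x,m/2)$.

We claim that $\mathbb P(E)\ge K^{-C_0}$ for an absolute constant $C_0$.

Put $\rho(w)=\max(\ell,\delta(w))/20$. Choose points $x=w_0,w_1,\dots,w_h=x'$ in order along the edge, with $|w_{k+1}-w_k|=\rho(w_k)$, except that the last step may be shorter. Then $h\le C\log K$ and $\rho(w_{k+1})\ge\rho(w_k)/2$.

With probability at least $c^h$, the walk passes, for each $k$ in turn, from $B(w_k,\rho(w_k))$ to $B(w_{k+1},\rho(w_{k+1}))$ without leaving $B(w_k,4\rho(w_k))$. It is then in $B(x',\ell)$, and it hits $H$ before leaving $B(x',s)$ with probability at least $9/10$.

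The balls $B(w_k,4\rho(w_k))$ lie in the corridor, which gives condition 1. Those with $|w_k-x|\le5s/3$ lie in $B(x,2s)$, and all later ones avoid $B(x,s)$, which gives condition 2. Given $S[0,\tau]$, condition 3 has probability at least $c$. This proves the claim.

Let $\gamma=\mathrm{LE}(S[0,\infty))$. Use (F5), and (F4) with $\lambda=\sqrt K/8$. Since $\beta\in(1,2)$, except with probability $C_pK^{-p}$,

$$\gamma\text{ is }(x,\ell,s)\text{-hittable},\qquad|\gamma^{2s}|\le\sqrt K\,s^\beta,\qquad|\gamma^{m/4}|\ge2\sqrt K\,s^\beta.\tag{5}$$

Take $p=C_0+1$ and then $K$ large. The event that both $E$ and (5) hold has probability at least $\frac12K^{-C_0}$.

On this event, let $\eta=\mathrm{LE}(S[0,\tau])$. Condition 3 gives $\eta^{m/4}=\gamma^{m/4}$. By conditions 2 and 3, neither path returns to $B(x,s)$ after leaving $B(x,2s)$. Thus $\eta\cap B(x,s)=\gamma\cap B(x,s)$, and (5) shows that $\eta$ is good. ∎

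From now on $K$ and $q$ are fixed, and constants may depend on them.

Containing a self-avoiding path in $B(y,2m)$ with more than a given number of steps is an increasing property of a set of edges. So (F1), (F2) and Lemma 2(b) give a constant $\Lambda\ge1$ such that, for every cofinite $A$ and every vertex $y$,

$$\mathbb P\Big(\text{the path from $y$ to $T(A)$ lies in $B(y,2m)$ and has more than $\Lambda\ell^\beta$ steps}\ \Big|\ T(A)\Big)\le\frac q2\le\frac1{10}.\tag{6}$$

## 5. Copying a finite tree

Define

$$W(r)=\#\{y:\gamma_0(r)\in\gamma_y\}.$$

If $y$ is within tree distance $r$ of $0$, then $\gamma_y$ joins $\gamma_0$ at or before $\gamma_0(r)$. Hence $V(r)\le W(r)$.

Fix an integer $M$ for which Lemma 2(a) holds with $\varepsilon=1/4$. Let $N\ge2$ be even and let $\ell$ be large. Put

$$\Gamma=\{0,\dots,N\}^3,\qquad x_v=mv+(\ell,0,0)\quad(v\in\Gamma),\qquad R=3Nm,$$

$$A=\mathbb Z^3\setminus B(0,MR),\qquad A^*=A\cup\{x_v:v\in\Gamma\}.$$

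Call the scale $\ell$ *free* if $T(A)\cap B(0,R)=\emptyset$. This has probability at least $3/4$.

**Proposition 4.** There are constants $c_1,C_1,C_2$, independent of $N$ and $\ell$, with the following property. Let $E$ be either of the events

$$E^+=\big\{V(\lceil22\Lambda N\ell^\beta\rceil)\ge c_1N^3\ell^3\big\},\qquad E^-=\big\{W(\lfloor N^3\ell^\beta\rfloor)\le C_1N^3\ell^3\big\}.$$

There is an event $G$, determined by $T(A^*)$, such that

$$\mathbb P(G\mid T(A))\ge e^{-C_2N^3}\ \text{ if $\ell$ is free},\qquad \mathbb P(E\mid T(A^*))\ge\tfrac25\ \text{ on }G.$$

*Proof.* Choose a spanning tree $\mathcal T$ of the grid $\Gamma$ in which $o=(N,N,N)$ is a leaf.

- For $E^+$, take a tree of shortest paths from $0$.
- For $E^-$, take a Hamiltonian path from $0$ to $o$. Since $N$ is even, sweeping back and forth through rows and layers gives one.

Root $\mathcal T$ at $o$. Write $B_v=B(x_v,s)$. For $v\ne o$ with parent $u$, write $D_v=D(x_v,x_u)$. These sets lie in $B(0,R)$.

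Starting from $T(A)$, run Wilson's algorithm from the points $x_v$ in a fixed order, with parents before children. Let $\eta_v$ be the branch from $x_v$. Let $G$ be the event that $\ell$ is free and

- $\eta_o$ is $(x_o,\ell,s)$-hittable and meets $\bigcup_{v\ne o}D_v$ only inside $B_o$;
- for each $v\ne o$, the branch $\eta_v$ is good, lies in $D_v$, and has at most $\Lambda\ell^\beta$ steps.

*The first branch.* Suppose $\ell$ is free. Apply Lemma 3 with $x=x_o$, $x'=x_o+(0,0,m)$ and $H=B(x',s)$. This extra corridor also lies in $B(0,R)$. With probability at least $q$, the walk follows it to $H$ and has a good loop-erasure at that time.

Let $Q$ be the convex hull of the points $x_v$. The walk is now at height at least $3m/4$ above the top face of $Q$. By gambler's ruin, with probability at least $c/N$ its third coordinate reaches $2R$ before that height drops to $m/4$. With probability at least $c$, it then never enters $B(0,R)$.

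In that case the continuation stays at distance more than $m/4$ from $Q$. It therefore misses every $D_v$, and it does not erase the initial segment up to the exit from $B(x_o,2s)$. So $\eta_o$ is as required with probability at least $c/N$.

*The other branches.* Let $v$ have parent $u$, and suppose all earlier branches are as required. No child of $v$ has been treated, so the current tree meets $D_v$ only inside $B_u$. Its intersection $H$ with $B_u$ contains $\eta_u\cap B_u$, and so is $(x_u,\ell,s)$-hittable. By Lemma 3 and (6), the branch $\eta_v$ is as required with conditional probability at least $q/2$. It then ends in $B_u$. Therefore

$$\mathbb P(G\mid T(A))\ge\frac cN\Big(\frac q2\Big)^{(N+1)^3}\ge e^{-C_2N^3}.$$

*Attaching further points.* Condition on $T(A^*)$, and suppose $G$ holds. Let $Y=\bigcup_{v\ne o}B(x_v,\ell)$. This set contains the origin, since $|x_0|=\ell$.

Call $y\in B(x_v,\ell)$ *attached* if its path to $T(A^*)$ lies in $B_v$ and has at most $\Lambda\ell^\beta$ steps. By hittability and (6), each $y\in Y$ is attached with probability at least $4/5$. By Markov's inequality, more than half of $Y$ is unattached with probability at most $2/5$. So with probability at least $2/5$, the origin and at least half of $Y$ are attached. It remains to check that $E$ then holds.

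*The event $E^+$.* For $v\ne o$, let $U_v$ be the union of $\eta_v$ and the branches of the children of $v$. It contains $T(A^*)\cap B_v$ and has at most $6\Lambda\ell^\beta$ edges. It is connected, because each child's branch ends on $\eta_v$ or on the branch of an earlier child. If $u,v\ne o$ are adjacent in $\mathcal T$, then $U_u$ and $U_v$ share a branch.

Every $v\ne o$ is joined to $0$ by at most $3N$ edges of $\mathcal T\setminus\{o\}$. Hence every attached point of $Y$ is within tree distance

$$\big(6(3N+1)+2\big)\Lambda\ell^\beta\le22\Lambda N\ell^\beta$$

of the origin. There are at least $|Y|/2\ge c_1N^3\ell^3$ such points.

*The event $E^-$.* Write the Hamiltonian path as $0=v_0,v_1,\dots,v_h=o$, where $h\ge N^3$. The future $\gamma_0$ joins $\eta_{v_0}$ in $B_{v_0}$ and follows it to its endpoint. That endpoint lies on $\eta_{v_1}$ in $B_{v_1}$. The future then follows $\eta_{v_1}$ to its endpoint, and so on.

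Each of $\eta_{v_0},\dots,\eta_{v_{h-1}}$ is good, so each contributes at least $\ell^\beta$ steps. Thus $\gamma_0(r)\in B(0,R)$ for $r=\lfloor N^3\ell^\beta\rfloor$. Since $\ell$ is free, every vertex counted by $W(r)$ lies in $B(0,MR)$. Hence $W(r)\le C_1N^3\ell^3$. ∎

## 6. Volume fluctuations

Fix one of the two cases of Proposition 4 and a large even $N$. Put $\theta=e^{-C_2N^3}$ and $n=\lceil4/\theta\rceil$. Consider the scales

$$\ell_i=(4MNK^2)^i,\qquad1\le i\le n,$$

with the corresponding $R_i,A_i,A_i^*,G_i,E_i$. At scale $i$ we have $|x_v|\ge\ell_i>MR_{i-1}$, so

$$A_n\subset A_n^*\subset A_{n-1}\subset A_{n-1}^*\subset\dots\subset A_1\subset A_1^*.$$

Reveal the futures of these sets in this order. Each free scale gives a trial $G_i$ that succeeds with conditional probability at least $\theta$, given everything revealed before it.

By Markov's inequality, at least $n/2$ scales are free with probability at least $1/2$. The probability that at least $n/2$ scales are free and all trials fail is at most $(1-\theta)^{n/2}<1/4$. So some trial succeeds with probability at least $1/4$.

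The event that $G_i$ is the first success is determined by $T(A_i^*)$. Proposition 4 therefore gives

$$\mathbb P\Big(\bigcup_{i\le n}E_i\Big)\ge\frac14\cdot\frac25=\frac1{10}.$$

The radius $r$ appearing in $E_i$ satisfies $r\ge N$ and $\log r\le Cn\log N$. Hence $N^3\ge c\log\log r$. Expressing $\ell_i$ in terms of $r$, the two events give, respectively,

$$V(r)\ge c\,(N^3)^{\frac{\beta-1}{\beta}}r^{\frac3\beta}\ge c\,(\log\log r)^{\frac{\beta-1}{\beta}}r^{\frac3\beta},$$

$$W(r)\le C\,(N^3)^{-\frac{3-\beta}{\beta}}r^{\frac3\beta}\le C\,(\log\log r)^{-\frac{3-\beta}{\beta}}r^{\frac3\beta}.$$

The constants do not depend on $N$. Letting $N\to\infty$, each of the statements

$$\limsup_{r\to\infty}\,(\log\log r)^{-\frac{\beta-1}{\beta}}r^{-\frac3\beta}V(r)\ge c,\qquad\liminf_{r\to\infty}\,(\log\log r)^{\frac{3-\beta}{\beta}}r^{-\frac3\beta}W(r)\le C\tag{7}$$

holds with probability at least $1/10$.

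Neither limit changes if the origin is replaced by another vertex $x$. For the first, the volume of the ball of radius $r$ about $x$ lies between $V(r-d)$ and $V(r+d)$, where $d$ is the tree distance from $0$ to $x$. For the second, there is an integer $k$ with $\gamma_x(r)=\gamma_0(r+k)$ for all large $r$.

By (F3), both statements in (7) hold almost surely. Since $V\le W$, this proves (1) and (2).

## 7. Heat kernel fluctuations

The rest of the argument is deterministic. For $t\ge2$, define

$$g(t)=\sum_{n\ge0}\Big(1-\frac1t\Big)^np_n(0,0),$$

$$\mathcal E_t(f)=\Big(1-\frac1t\Big)\sum_{\{x,y\}\in\mathcal U}(f(x)-f(y))^2+\frac1t\sum_xf(x)^2\deg_{\mathcal U}(x).$$

We use the classical variational formula

$$1/g(t)=\min\{\mathcal E_t(f):f(0)=1\}.\tag{8}$$

To check it, let $\Pi$ be the transition operator on $\ell^2(\deg_{\mathcal U})$. Put $\mathcal H=I-(1-1/t)\Pi$ and $\varphi=\mathbf 1_0/\deg_{\mathcal U}(0)$. Then $\mathcal H$ is positive and invertible, and

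$$\mathcal E_t(f)=\langle f,\mathcal Hf\rangle,\qquad g(t)=\langle\varphi,\mathcal H^{-1}\varphi\rangle,\qquad f(0)=\langle f,\varphi\rangle.$$

Cauchy–Schwarz gives $f(0)^2\le g(t)\mathcal E_t(f)$, with equality for $f=\mathcal H^{-1}\varphi$.

Part (a) of the next lemma is a version of [BK, Theorem 4.1].

**Lemma 5.** Let $r\ge1$ be an integer.

(a) If $t=rV(r)$, then $p_{2t}(0,0)\le128\,r/t$.

(b) If $t=rW(r)$, then $g(t)\ge r/7$.

*Proof.* (a) Let $f(0)=1$. If $f\ge1/2$ on the intrinsic ball of radius $r$, then $\mathcal E_t(f)\ge V(r)/(4t)=1/(4r)$. Otherwise $f$ drops by at least $1/2$ along a path of at most $r$ edges, and $\mathcal E_t(f)\ge1/(8r)$. Thus $g(t)\le8r$ by (8).

The sequence $p_{2k}(0,0)=\|\Pi^k\varphi\|^2$ is nonincreasing. Keeping the terms $n=2,4,\dots,2t$ in $g(t)$ gives

$$g(t)\ge t(1-1/t)^{2t}p_{2t}(0,0)\ge t\,p_{2t}(0,0)/16.$$

(b) Let $\gamma_0(k(y))$ be the vertex at which $\gamma_y$ joins $\gamma_0$, and put $f(y)=(1-k(y)/r)^+$. This function changes only across the first $r$ edges of $\gamma_0$, by $1/r$ across each. It is nonzero on at most $W(r)$ vertices. Hence $\mathcal E_t(f)\le1/r+6W(r)/t=7/r$, and (8) applies. ∎

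**Proof of (3).** By (7), there are arbitrarily large $r$ for which $t=rV(r)$ satisfies

$$t\ge c\,r^{\frac{3+\beta}{\beta}}(\log\log r)^{\frac{\beta-1}{\beta}}.$$

Since $r\le t\le Cr^4$, we have $\log\log t\sim\log\log r$. Lemma 5(a) gives

$$p_{2t}(0,0)\le\frac{128\,r}t\le C\,t^{-\frac3{3+\beta}}(\log\log t)^{-\frac{\beta-1}{3+\beta}}.$$

**Proof of (4).** Put $b=\frac{3-\beta}{3+\beta}$. By (7), there are arbitrarily large $r$ for which $t=rW(r)$ satisfies

$$r\le t\le C\,r^{\frac{3+\beta}{\beta}}(\log\log r)^{-\frac{3-\beta}{\beta}}.$$

For these $t$, Lemma 5(b) gives

$$g(t)\ge c\,t^{\frac\beta{3+\beta}}(\log\log t)^b.\tag{9}$$

Suppose that $p_{2n}(0,0)\le\kappa\,n^{-3/(3+\beta)}(\log\log n)^b$ for all large $n$. Return probabilities at odd times vanish, so

$$g(t)\le O(1)+\kappa\sum_{n\ge3}e^{-2n/t}n^{-\frac3{3+\beta}}(\log\log n)^b\le O(1)+C\kappa\,t^{\frac\beta{3+\beta}}(\log\log t)^b.$$

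Comparison with (9) forces $\kappa\ge c/C$. This proves (4) and completes the proof of Theorem 1. ∎
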